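\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{A short path to a fractional conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kardo\v s, Kr\'al' and Sereni completed the proof of Reed's conjecture
that graphs with maximum degree $\Delta$ and large enough girth have
fractional total chromatic number at most $\Delta+1+\varepsilon$. We give
a short, self-contained proof of their theorem. A further brief argument
removes the $\varepsilon$ for every $\Delta\ge3$.
\end{abstract}

\section{Introduction}
Coloring problems often become tractable once they are relaxed to their
fractional versions, and total coloring is a good example. A vertex of
degree $\Delta$ and its incident edges need $\Delta+1$ different colors.
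Behzad~\cite{Beh65} and Vizing~\cite{Viz68} predicted that one more color
is always enough.
\begin{conjecture}[Total Coloring Conjecture]
Every graph with maximum degree $\Delta$ has a total coloring with
$\Delta+2$ colors.
\end{conjecture}
The fractional relaxation of this statement is a theorem of Kilakos and
Reed~\cite{KiRe93}. Their bound is attained, for instance by
$K_{\Delta,\Delta}$, but Reed~\cite{Ree09} expected that almost all of the
extra color can be saved when there are no short cycles. We write
$\chi''_f$ for the fractional total chromatic number.
\begin{conjecture}\label{conj-reed}
Given $\Delta$ and $\varepsilon>0$, all graphs $G$ with maximum degree
$\Delta$ and sufficiently large girth satisfy
$\chi''_f(G)\le\Delta+1+\varepsilon$.
\end{conjecture}
Kaiser, King and Kr\'al'~\cite{KKK11} confirmed this, even with
$\varepsilon=0$, for $\Delta=3$ and for even $\Delta\ge4$. The odd values
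$\Delta\ge5$ are the subject of the main theorem of Kardo\v s, Kr\'al' and
Sereni~\cite{KKS10}. Our aim is to give a simple proof of that theorem, in
which the parity of $\Delta$ plays no role.
\begin{theorem}\label{thm-main}
Let $\Delta\ge5$ be an integer and let $\varepsilon>0$. There is an integer
$g$ such that $\chi''_f(G)\le\Delta+1+\varepsilon$ whenever $G$ has maximum
degree $\Delta$ and girth at least $g$.
\end{theorem}
The proof occupies Sections~\ref{sec.paths} and~\ref{sec.gen}. It gives
$g=O(\Delta^3/\varepsilon^2)$ for $\varepsilon\le1$.

We owe to Kaiser et al.~\cite{KKK11} the plan of building a random total
independent set along short paths, one level at a time, with the girth
providing independence. They draw the levels at random, follow the
resulting probabilities through a recurrence and a differential equation,
and then repair the conflicts at the ends of the paths. The proof
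in~\cite{KKS10} starts from that analysis. It adds a decomposition theorem
for cyclically $\Delta$-edge-connected graphs~\cite{KKSZ07}, a recoloring
lemma for trees, and an induction over small edge-cuts.

Two changes let us dispense with all of these steps. First, we prescribe
the probabilities instead of computing them: an element that can be
selected is selected with just the probability needed to meet its target.
This rule is familiar from online matching; see Ezra et al.~\cite{EFGT20}
and, for its use on trees, Kulkarni et al.~\cite[Section~2]{KLSST22}.
Second, we obtain the paths by rounding a fractional subgraph, which needs
no connectivity assumption. The rounding uses the classical
half-integrality argument, which for fractional matchings goes back to
Balinski~\cite{Bal65}.

Kaiser et al.\ conjectured that $\varepsilon$ can be dropped for odd
$\Delta\ge5$ too, and this was left open in~\cite{KKS10}. It also follows
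from our two lemmas.
\begin{theorem}\label{thm-exact}
Let $\Delta\ge3$ be an integer. There is an integer $g$ such that
$\chi''_f(G)=\Delta+1$ whenever $G$ has maximum degree $\Delta$ and girth
at least $g$.
\end{theorem}
We know of no earlier proof for odd $\Delta\ge5$. The deduction is given in
Section~\ref{sec.exact}, which is not needed for Theorem~\ref{thm-main}.

\section{Definitions and notation}
Graphs are finite and simple. The \emph{elements} of a graph $G$ are its
vertices and its edges. A set of elements is a \emph{total independent
set} if no two of its members are adjacent or incident. We use the
probabilistic definition of fractional coloring (see~\cite{ScUl97}):
$\chi''_f(G)\le k$ if and only if some random total independent set of $G$
contains each element with probability at least $1/k$.

An \emph{$m$-path factor} of $G$ is a spanning subgraph $F$ whose
components are paths with at most $m$ vertices each; one-vertex paths are
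allowed. Each path is given an arbitrary direction. Thus at most one edge
of $F$ \emph{enters} a vertex $v$, from the \emph{predecessor} of $v$, and
at most one \emph{leaves} $v$, toward the \emph{successor} of $v$. We write
$N^*(v)$ for the set of all neighbors of $v$ in $G$ other than its
successor.

Throughout, we set
\[
\beta:=\frac1{\Delta+1}\qquad\text{and}\qquad
\gamma:=\frac{1-\beta}{2}=\frac{\Delta}{2}\cdot\beta\,.
\]

\section{The case of short paths}\label{sec.paths}
We first select vertices of $G$ and edges of a fixed path factor with
prescribed probabilities. The case to keep in mind is that of probability
$\beta$ for the vertices and $\gamma$ for the edges of the factor.

\begin{lemma}\label{lem.select}
Let $G$ be a graph with maximum degree at most $\Delta$ and girth at least
$2m(m\Delta+1)$, and let $F$ be an $m$-path factor of $G$. Suppose that
$p:V(G)\cup E(G)\to[0,1]$ vanishes on the edges outside $F$, and that every
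vertex $v$ satisfies
\begin{gather}
p(v)+\sum_{e\ni v}p(e)\le1\,,\label{eq.one}\\
p(v)\le\prod_{u\in N^*(v)}\bigl(1-p(u)-p(uv)\bigr)\,.\label{eq.two}
\end{gather}
Then $G$ has a random total independent set $S$ with $\Prob(x\in S)=p(x)$
for every element $x$.
\end{lemma}
\begin{proof}
Each path of $F$ is joined by edges of $G$ to at most $m\Delta$ other
paths. Hence we can color the paths greedily with $0,1,\ldots,m\Delta$ so
that joined paths have different colors. Give the $i$th vertex of a path of
color $c$ the \emph{rank} $cm+i$. The ranks lie between $1$ and
$R:=m(m\Delta+1)$, they increase along the paths of $F$, and adjacent
vertices of $G$ have different ranks. A \emph{lower neighbor} of a vertex
is a neighbor of smaller rank.

List the vertices in nondecreasing order of rank, and insert each edge of
$F$ immediately after the vertex that it leaves. We go through the list,
starting with $S=\emptyset$. An element $x$ is \emph{free} if, when its
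turn comes, no member of $S$ is adjacent or incident to $x$. Let $q(x)$ be
the probability that $x$ is free; this number is determined by the rules
for the earlier elements. The rule for $x$ is as follows, where $0/0:=0$.
\begin{quote}
Toss an independent coin that shows heads with probability $p(x)/q(x)$.
Add $x$ to $S$ if $x$ is free and the coin shows heads.
\end{quote}
This keeps $S$ total independent and gives $\Prob(x\in S)=p(x)$, provided
that $q(x)\ge p(x)$. We prove this inequality by induction along the list.

If $x$ is the edge leaving a vertex $v$, then the only earlier elements
that can block $x$ are $v$ and the edge entering $v$, if there is one. So
$q(x)\ge p(x)$ by~\eqref{eq.one}.

If $x$ is a vertex $v$, then the only earlier elements that can block $v$
are its lower neighbors and the edge entering $v$. So $v$ is free if and
only if, for every lower neighbor $u$ of $v$, the event
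\[
A_u:=\{u\notin S\text{ and }uv\notin S\}
\]
occurs. As $S$ never contains both $u$ and $uv$, we have
$\Prob(A_u)=1-p(u)-p(uv)$.

These events are mutually independent. To see this, let $D(u)$ consist of
$u$ and all vertices that can be reached from $u$ by a path of $G$ with
decreasing ranks. By the above description of the blocking elements, $A_u$
depends only on the coins of the vertices in $D(u)$ and of the edges of $F$
leaving them. If $D(u)$ and $D(u')$ met for two lower neighbors $u\ne u'$
of $v$, then two different paths with decreasing ranks would lead from $v$
to the same vertex. Their union would contain a cycle of length less than
$2R$, contrary to the girth assumption. Hence the events $A_u$ depend on
disjoint sets of coins.

Therefore $q(v)$ is the product of the numbers $1-p(u)-p(uv)$ over the
lower neighbors $u$ of $v$. All lower neighbors belong to $N^*(v)$, and all
the factors in~\eqref{eq.two} lie in $[0,1]$ by~\eqref{eq.one}. Thus
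$q(v)\ge p(v)$.
\end{proof}

\section{The general case}\label{sec.gen}
To reach all the edges of $G$, we choose the path factor at random.

\begin{lemma}\label{lem.factor}
Let $\Delta\ge2$ and $\ell\ge3$ be integers. Every graph $G$ with maximum
degree at most $\Delta$ and girth at least $\ell$ has a random $2\ell$-path
factor $F$ such that every edge $e$ satisfies
\[
\Bigl(1-\frac2\ell\Bigr)\frac2\Delta\le\Prob(e\in F)\le\frac2\Delta\,.
\]
\end{lemma}
\begin{proof}
Let $Q$ be the polytope of all $z\in[0,1]^{E(G)}$ with
$\sum_{e\ni v}z_e\le2$ for every vertex $v$. The constant vector $2/\Delta$
lies in $Q$, so it is the expectation of a random extreme point $z$ of $Q$.

Let $H$ be the graph formed by the edges with $0<z_e<1$ and their ends, and
let $T$ be the set of vertices $v$ of $H$ with $\sum_{e\ni v}z_e=2$. We
have $|E(H)|\le|T|$. Otherwise some nonzero vector $y$ supported on $E(H)$
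would sum to zero around every vertex of $T$, and $z\pm ty$ would lie in
$Q$ for small $t>0$. On the other hand, each vertex of $T$ has degree at
least $2$ in $H$, since the sum around it is an integer. Counting degrees
shows that $T=V(H)$ and that $H$ is a disjoint union of cycles. The values
of $z$ on two consecutive edges of such a cycle therefore add up to $1$.
None of the cycles is even, since alternating signs on it would again give
a vector $y$ as above. So the cycles are odd, and $z_e=1/2$ on all of their
edges.

Take the edges with $z_e=1$, together with a uniformly random maximum
matching of each cycle of $H$. They form a spanning subgraph $F_0$ with
maximum degree at most $2$. An edge of a cycle of $H$ of length $n\ge\ell$
is taken with probability $\frac12(1-\frac1n)$. Averaging over $z$, we see
that $\Prob(e\in F_0)$ lies between $(1-\frac1\ell)\frac2\Delta$ and
$\frac2\Delta$ for every edge $e$ of $G$.

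Finally, number the edges consecutively along each path and each cycle that
is a component of $F_0$, and delete those whose number lies in a uniformly
random residue class modulo $\ell$. Each edge of $F_0$ survives with
probability $1-\frac1\ell$. Every cycle loses an edge, and the remaining
paths have at most $2\ell-2$ edges each. They form the required factor $F$,
because $(1-\frac1\ell)^2\ge1-\frac2\ell$.
\end{proof}

The main theorem follows by combining the two lemmas.
\begin{proof}[Proof of Theorem~\ref{thm-main}]
Set $\ell:=\lceil2(\Delta+1)/\varepsilon\rceil+2$ and
$g:=4\ell(2\ell\Delta+1)$. Draw $F$ as in Lemma~\ref{lem.factor}. Let $p$
be $\beta$ on the vertices, $\gamma$ on the edges of $F$, and $0$ on the
other edges.

Condition~\eqref{eq.one} holds because $\beta+2\gamma=1$. The product
in~\eqref{eq.two} has at most $\Delta$ factors. Each of them is $1-\beta$,
except that the predecessor of $v$, if there is one, contributes
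$1-\beta-\gamma=(1-\beta)/2$. So the product is at least
\[
\frac12(1-\beta)^\Delta=\frac12\Bigl(1+\frac1\Delta\Bigr)^{-\Delta}
>\frac16\ge\beta\,.
\]
Given $F$, we may thus draw $S$ as in Lemma~\ref{lem.select}, with
$m=2\ell$. Overall, every vertex belongs to $S$ with probability $\beta$,
and every edge with probability at least
$\gamma\cdot(1-\frac2\ell)\frac2\Delta=(1-\frac2\ell)\beta$. Hence
\[
\chi''_f(G)\le\frac{\Delta+1}{1-2/\ell}
=\Delta+1+\frac{2(\Delta+1)}{\ell-2}\le\Delta+1+\varepsilon\,.\qedhere
\]
\end{proof}

\section{The exact value}\label{sec.exact}
There is room to spare in condition~\eqref{eq.two}. We use it to push the
probability of each edge up or down at will, which absorbs the error in
Lemma~\ref{lem.factor}.

\begin{proof}[Proof of Theorem~\ref{thm-exact}]
Only the upper bound needs a proof. Since $\Delta\ge3$, Bernoulli's
inequality gives
$\gamma(1-\beta)^{\Delta-2}>\frac12(1-(\Delta-1)\beta)=\beta$. Fix
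$\delta\in(0,\beta/2)$ so small that
\begin{equation}\label{eq.room}
(\gamma-3\delta)(1-\beta-2\delta)^{\Delta-2}\ge\beta+2\delta\,,
\end{equation}
and set $\ell:=\lceil4\Delta/\delta\rceil$ and $g:=4\ell(2\ell\Delta+1)$.

By a standard construction, also used in~\cite{KKS10}, we may assume that
$G$ is $\Delta$-regular. Indeed, if $k:=\sum_v(\Delta-\deg_G(v))$ is
positive, take a $k$-regular graph of girth at least $g$, which exists
by~\cite{ErSa63}. Replace each of its vertices by a copy of $G$, attaching
the $k$ incident edges so that all degrees become $\Delta$. The result
contains $G$ and has girth at least $g$.

A maximal matching and the vertices it misses form a total independent set.
It thus suffices to find a random maximal matching that contains each edge
with probability exactly $\beta$, since it misses each vertex with
probability $1-\Delta\beta=\beta$. Suppose that there is none. Separating
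the constant vector $\beta$ from the convex hull of the maximal matchings,
we obtain $w\in\mathbb{R}^{E(G)}$ such that
\begin{equation}\label{eq.sep}
\sum_{e\in M}w_e<\beta\sum_{e\in E(G)}w_e
\qquad\text{for every maximal matching $M$.}
\end{equation}
Let $s_e:=1$ if $w_e\ge0$, and $s_e:=-1$ otherwise.

Draw $F$ as in Lemma~\ref{lem.factor}. Set $p(e):=\gamma+\delta s_e$ on the
edges of $F$, and $p(e):=0$ on the other edges. Set
$p(v):=1-\sum_{e\ni v}p(e)$ if $\deg_F(v)=2$, and $p(v):=0$ otherwise. Then
$0\le p(v)\le\beta+2\delta$, and~\eqref{eq.one} holds.
Condition~\eqref{eq.two} is trivial if $\deg_F(v)<2$. If $\deg_F(v)=2$, it
follows from~\eqref{eq.room}, as $N^*(v)$ consists of the predecessor of
$v$ and $\Delta-2$ other vertices. Draw $S$ as in Lemma~\ref{lem.select},
and extend $S\cap E(G)$ to a maximal matching $M$.

If $\deg_F(v)=2$, then equality holds in~\eqref{eq.one}, so with
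probability $1$ the set $S$ contains $v$ or an edge at $v$. An edge of
$M\setminus S$ meets no edge of $S$ and has an end outside $S$, so that end
has degree less than $2$ in $F$. For every vertex $v$, regularity and
Lemma~\ref{lem.factor} give
\[
\Prob(\deg_F(v)<2)\le2-\mathbb{E}[\deg_F(v)]\le4/\ell\,.
\]
Hence $\Prob(e\in M\setminus S)\le8/\ell$ for every edge $e$. Moreover,
$\Prob(e\in S)=(\gamma+\delta s_e)\Prob(e\in F)$ lies between $t_e-2/\ell$
and $t_e$, where $t_e:=\beta+2\delta s_e/\Delta$. It follows that
\[
|\Prob(e\in M)-t_e|\le8/\ell\le2\delta/\Delta\,.
\]
Thus $\Prob(e\in M)\ge\beta$ when $w_e\ge0$, and $\Prob(e\in M)\le\beta$
when $w_e<0$. The expectation of $\sum_{e\in M}w_e$ is therefore at least
$\beta\sum_{e\in E(G)}w_e$, which contradicts~\eqref{eq.sep}.
\end{proof}

\end{document}
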